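\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{The geometry of Lindenstrauss property B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space has property B if the norm-attaining operators into it are dense for every domain. We prove that if such a space does not contain $\ell_\infty$, then its unit sphere is densely covered by flat pieces of finite codimension. Neither the hypothesis on $\ell_\infty$ can be removed, nor the codimension bounded: there are strictly convex real spaces with property B in every finite dimension. We also show that $C(K)$ has property B exactly when $K$ has a dense open extremally disconnected subset. Finally, a separable real space has the approximation property if and only if, for some equivalent strictly convex norm, all compact operators into it are limits of norm-attaining ones.
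\end{abstract}

\maketitle

\section{Introduction}

In his 1963 study of the vector-valued form of the Bishop-Phelps theorem \cite{BP}, J.~Lindenstrauss \cite{Lin} singled out the spaces for which that theorem holds whatever the other space is. A Banach space $X$ has \emph{property A} if the operators from $X$ which attain their norm are dense for every range space, and $Y$ has \emph{property B} if the operators into $Y$ which attain their norm are dense for every domain space. For property A he found a general geometric consequence: the unit ball of a separable space with this property is the closed convex hull of its strongly exposed points \cite[Theorem~2]{Lin}.

To our knowledge, no comparable theorem has been available for property B. Every Banach space has the property in some equivalent norm (J.~Partington \cite{Par}). The standard examples come from Lindenstrauss' property $\beta$ and its generalization in \cite{AAP}, which require many faces of codimension one. Negative results were obtained class by class, each with its own domain space: by W.~Schachermayer \cite{Sch} and J.~Johnson and J.~Wolfe \cite{JW2} for $C[0,1]$ and other spaces of continuous functions, by W.~Gowers \cite{Gow} for $\ell_p$ ($1<p<\infty$), and by M.~Acosta \cite{Aco1,Aco2} for the infinite-dimensional spaces which are strictly convex or of the form $L_1(\mu)$. For a strictly convex range without the approximation property, M.~Mart\'{\i}n \cite{Mar} showed that the counterexample can be taken compact. The finite-dimensional problem goes back to \cite{JW1} and is Question~9 of \cite{Mar}; we know of no strictly convex space with property B and dimension greater than one in the literature. See \cite{AcoS,CDFJM,KLMW,MarS} for more information.

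Our main purpose is to show that large faces are forced by property B. If $Y$ has the property and does not contain $\ell_\infty$, as is the case for every separable space, then flat pieces of finite codimension are dense in its sphere. In particular, the dual ball is the weak$^*$ closed convex hull of its weak$^*$ strongly exposed points, which is the dual form of Lindenstrauss' theorem. The quoted theorems of Schachermayer, Gowers and Acosta all follow. The underlying construction applies to every Banach space, and we use it to determine the compact spaces $K$ for which $C(K)$ has property B.

We then show that the theorem is optimal in two respects. Every real space containing $\ell_\infty$ has an equivalent norm with property B for which the conclusion fails. Also, there is no bound on the codimension. This comes from a positive result: a finite-dimensional real space has property B as soon as its sphere has contact of order greater than two with almost all of its tangent hyperplanes. Hence a real space admits a strictly convex norm with property B if and only if it is finite-dimensional. We also obtain a converse of Mart\'{\i}n's theorem, which turns it into a characterization of the approximation property for separable real spaces.

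\vspace*{0.2cm}

Our notation is standard. Spaces are real or complex unless the field is specified, and $B_X$, $S_X$ are the closed unit ball and the unit sphere of $X$. The bounded, the finite-rank and the norm-attaining operators from $X$ into $Y$ form the sets $L(X,Y)$, $F(X,Y)$ and $NA(X,Y)$. The operator $x\mapsto f(x)y$ is written $f\otimes y$, and ``contains'' means ``contains an isomorphic copy of''. We call $y\in S_Y$ a \emph{flat point} if there are a closed finite-codimensional subspace $Z$ of $Y$ and $r>0$ such that $y+rB_Z\subseteq B_Y$. By convexity, $y+rB_Z$ then lies in $S_Y$.

\section{The results}

Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $Y$ be a Banach space with property B which does not contain $\ell_\infty$. Then the flat points are dense in $S_Y$.
\end{theorem}

As in \cite[Proposition~4]{Lin} and \cite[Lemma~2]{Mar}, we use that a point of the ball of a $c_0$-sum can be moved freely in its far coordinates. An operator is usually small on these coordinates, so a small perturbation could annihilate them. We prevent this by placing the free directions inside copies of $\ell_\infty(\Gamma)$. To annihilate them, the perturbation would then have to extend an isomorphism of $Y$ to $\ell_\infty(\Gamma)$. The outcome is a local form of injectivity, valid for every space with property B.

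\begin{lemma}\label{lem:key}
Let $Y$ have property B. Then, for every $y$ in a dense subset of $S_Y$, there are $r>0$ and an operator $S\in L(Y,Y)$ which factors through some $\ell_\infty(\Gamma)$, such that
\begin{equation}\label{eq:key}
\|y+z-Sz\|\leq 1\qquad (z\in Y,\ \|z\|\leq r).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y_0\in S_Y$, $\eps>0$ and an isometric embedding $J$ of $Y$ into $W=\ell_\infty(\Gamma)$. In $X=Y\oplus c_0(W)$, let $A$ be the set of all vectors
\begin{equation}\label{eq:ball}
\Bigl(\lambda y_0+\eps\sum_{j\geq 0}2^{-j}z_j\,,\ (Jz_j+w_j)_{j\geq 1}\Bigr),
\end{equation}
where $|\lambda|\leq 1$, $z_j\in B_Y$, $w_j\in\frac12 B_W$, and only finitely many $z_j$, $w_j$ are non-zero. The closure of $A$ is bounded, absolutely convex, and contains $\eps B_Y\times\frac12B_{c_0(W)}$. We give $X$ the equivalent norm with $B_X=\overline{A}$. The first projection $P:X\longrightarrow Y$ has norm $1+2\eps$.

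Take $T\in NA(X,Y)$ with $\|T-P\|<\eps$, and $x=(u,(v_j))\in B_X$ with $\|Tx\|=\|T\|$. Let $T_0\in L(Y,Y)$ and $T_j\in L(W,Y)$, $j\geq1$, be the restrictions of $T$ to the coordinate spaces. Since $\|(z,0)\|\leq\|z\|/\eps$, we have $\|T_0-I\|<1$, so $T_0$ is invertible.

Fix $j\geq1$ with $\|v_j\|<1/4$, and for $z\in Y$ let $d(z)\in X$ have first component $\eps2^{-j}z$, have $Jz$ in the $j$-th copy of $W$, and be zero elsewhere. If a vector $a$ of the form \eqref{eq:ball} is close enough to $x$, then $\|Jz_j+w_j\|<1/4$, and so $\|z_j\|<3/4$. Replacing $z_j$ by $z_j+z$, we see that $a+d(z)\in A$ whenever $\|z\|\leq1/4$. Letting $a\to x$ we get $x+d(z)\in B_X$, and therefore
$$
\|Tx+\eps2^{-j}T_0z+T_jJz\|\leq\|T\|\qquad(\|z\|\leq1/4).
$$
This gives \eqref{eq:key}, for some $r>0$, with $y=Tx/\|T\|$ and $S=-\eps^{-1}2^{j}\,T_jJT_0^{-1}$.

It remains to locate $y$. There is $\lambda$ with $|\lambda|\leq1$ and $\|Px-\lambda y_0\|\leq2\eps$. Multiplying $x$ by a unimodular scalar at the outset, we may suppose $\lambda\geq0$. Then $\|Tx-\lambda y_0\|\leq3\eps$ and $1\leq\|Tx\|\leq1+3\eps$. Thus $\lambda\geq1-3\eps$ and $\|y-y_0\|\leq9\eps$.
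\end{proof}

We recall two classical facts (see \cite[Chapter~VI]{DU}). By a theorem of H.~Rosenthal \cite{Ros}, every operator from $\ell_\infty(\Gamma)$ into a space not containing $\ell_\infty$ is weakly compact. Moreover, $C(K)$ spaces have the Dunford-Pettis property: a weakly compact operator defined on one of them carries weakly compact sets to compact sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y$, $r$ and $S$ from Lemma~\ref{lem:key}, and write $S=UV$ with $V:Y\longrightarrow\ell_\infty(\Gamma)$ and $U:\ell_\infty(\Gamma)\longrightarrow Y$. The operator $U$ is weakly compact, so $S^2=U(VUV)$ is compact. Hence the range $Z$ of $I-S^2=(I-S)(I+S)$ is closed and has finite codimension. By the open mapping theorem, $(I-S)(rB_Y)$ contains a ball of $Z$ centered at zero. Now \eqref{eq:key} says that $y$ is a flat point.
\end{proof}

Our first consequence is the counterpart for property B of \cite[Theorem~2]{Lin}.

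\begin{corollary}\label{cor:frechet}
If $Y$ has property B and does not contain $\ell_\infty$, then its norm is Fr\'echet differentiable on a residual set, and $B_{Y^*}$ is the weak$^*$ closed convex hull of its weak$^*$ strongly exposed points.
\end{corollary}

\begin{proof}
Fix $\eps>0$ and a flat point $y$, with $Z$ and $r$ as in the definition. Let $U$ be the open ball of center $y$ and radius $\delta<1$. If $s\in S_{Y^*}$ norms a point of $U$, then $\re s(y)>1-2\delta$, so $\|s|_Z\|<2\delta/r$. Thus $s$ is within $2\delta/r$ of the finite-dimensional space $Z^\perp$. For small $\delta$, the set of all these $s$ is therefore a finite union of sets $K_i$ of diameter at most $\eps$.

Put $p_i(u)=\sup_{s\in K_i}\re s(u)$. The relatively closed sets $\{u\in U: p_i(u)=\|u\|\}$ cover $U$, so one of them has non-empty interior. For $u$ in that interior and all sufficiently small $h$,
$$
\|u+h\|+\|u-h\|=p_i(u+h)+p_i(u-h)\leq2\|u\|+\eps\|h\|.
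$$
By Theorem~\ref{thm:main} and homogeneity, the set of those $u\in Y$ for which $\|u+h\|+\|u-h\|\leq2\|u\|+\eps\|h\|$ for all small $h$ has dense interior. Taking $\eps=1/k$ for every $k$ gives the first assertion. By \v{S}mulyan's test \cite[\S I.1]{DGZ}, the derivatives at these points are weak$^*$ strongly exposed. They form a norming set, which gives the second assertion.
\end{proof}

Let us see how the known counterexamples follow. An infinite-dimensional space which is strictly convex, or just complex strictly convex, has no flat points. So it fails property B if it does not contain $\ell_\infty$. If it does, an embedding of $c_0$ cannot be approximated by norm-attaining operators, since these have finite rank \cite{Lin,Mar}. This recovers \cite{Aco1,Gow}. The norms of $C[0,1]$ and of the infinite-dimensional $L_1(\mu)$ spaces are nowhere Fr\'echet differentiable, so these spaces fail property B, as shown in \cite{Aco2,Sch}. The same reason now excludes every separable space with an octahedral norm, in particular every separable space with the Daugavet property.

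For uniform algebras, the necessary condition is also sufficient. The following result shows, for instance, that the disk algebra fails property B.

\begin{corollary}
A uniform algebra not containing $\ell_\infty$ has property B if and only if its Shilov boundary has a dense set of isolated points.
\end{corollary}

\begin{proof}
View the algebra $Y$ on its Shilov boundary $K$. The points of the Choquet boundary are dense in $K$ and are strong boundary points. So two distinct ones satisfy $\|\theta\delta_t-\theta'\delta_{t'}\|\geq1$ for all unimodular $\theta,\theta'$. If the norm is Fr\'echet differentiable at $y\in S_Y$, \v{S}mulyan's test then shows that $\{t\in K:|y(t)|>1-\delta\}$ is a singleton for small $\delta$. Under property B, Corollary~\ref{cor:frechet} thus implies that the isolated points norm $Y$, so they are dense in $K$.

Conversely, the characteristic function of an isolated point $t$ of $K$ lies in $Y$, being the limit of the powers of a function which peaks at $t$. If the set $\Gamma$ of isolated points is dense, then $c_0(\Gamma)\subseteq Y\subseteq\ell_\infty(\Gamma)$, and $Y$ has property B by \cite[Proposition~3]{Lin}.
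\end{proof}

We next use Lemma~\ref{lem:key} for spaces which may contain $\ell_\infty$. Recall that a topological space is \emph{extremally disconnected} if disjoint open sets have disjoint closures or, equivalently, if the closure of every open set is open.

\begin{theorem}\label{thm:CK}
Let $K$ be a compact Hausdorff space. Then $C(K)$ has property B if and only if $K$ has a dense open subset which is extremally disconnected.
\end{theorem}

Thus $L_\infty[0,1]$ has property B, while $\ell_\infty/c_0$ does not. Positive results for extremally disconnected ranges appear in \cite{FP} and in the recent paper \cite{ADLM}, and the main point here is the necessity. For it we combine Lemma~\ref{lem:key} with an argument in the spirit of D.~Amir's work on injective $C(K)$ spaces \cite{Ami}.

\begin{proof}
Suppose that $C(K)$ has property B. We show that each non-empty open set $O$ contains a non-empty open extremally disconnected set. The union of a maximal disjoint family of such sets is then as required.

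Take $y$, $r$, $S$ from Lemma~\ref{lem:key}, with $y$ within $1/2$ of a norm-one function vanishing off $O$. Applying \eqref{eq:key} to the unimodular multiples of $z$ gives $|y|+|z-Sz|\leq1$ pointwise for $\|z\|\leq r$. So on the non-empty open set $U=\bigl\{|y|>\max\{1/2,1-r/10\}\bigr\}\subseteq O$ we have
\begin{equation}\label{eq:local}
|z-Sz|\leq\|z\|/10\qquad(z\in C(K)).
\end{equation}
As $\ell_\infty(\Gamma)$ is injective, $S$ extends to an operator $S:\ell_\infty(K)\longrightarrow C(K)$. Let $M$ be the supremum of $|(Sg)(t)|$ over all $t\in U$ and all $g\in B_{\ell_\infty(K)}$ which vanish near $t$. Choose a non-empty open set $V\subseteq U$ and $g\in B_{\ell_\infty(K)}$ such that $g=0$ and $|Sg|>M-1/10$ on $V$. We claim that $V$ is extremally disconnected.

Otherwise, there are disjoint open sets $V_1,V_2\subseteq V$ and $t\in V\cap\overline{V_1}\cap\overline{V_2}$. Take $z\in C(K)$ vanishing off $V$ with $z(t)=\|z\|=1$. Put $g_2=z\chi_{V_1}$ and $g_1=z-g_2$, so that $g_i$ vanishes on $V_i$. By \eqref{eq:local}, $|(Sg_i)(t)|>2/5$ for some $i$, and by continuity the same holds at some $t'\in V_i$. For unimodular $\theta$, the function $g+\theta g_i$ has norm at most one and vanishes on $V_i$. For a suitable $\theta$ we get $|S(g+\theta g_i)(t')|>M-1/10+2/5$, a contradiction.

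Conversely, let $G\subseteq K$ be dense, open and extremally disconnected. Fix $T\in L(X,C(K))$ with $\|T\|=1$ and $0<\eps<1/2$. There are $x_0\in B_X$ and a non-empty open set on which $\re Tx_0>1-\eps$ and whose closure $U$ lies in $G$. Then $U$ is clopen and extremally disconnected, so the lattice $C(U,\R)$ is order complete. Put $p(x)=\max_U\re Tx$. Ekeland's variational principle \cite{Eke} gives $x_1\in B_X$ with $p(x_1)>1-\eps$ and
$$
p(x)\leq p(x_1)+\eps\|x-x_1\|\qquad(x\in B_X).
$$
For $h\in X$ define, as an infimum in $C(U,\R)$,
$$
q(h)=\inf\bigl\{\eps\|h+\lambda(x-x_1)\|+\lambda\bigl(p(x_1)-\re Tx|_U\bigr)\,:\ \lambda\geq0,\ x\in B_X\bigr\}.
$$
These functions are bounded below by $-\eps\|h\|$, so $q$ is well defined. It is sublinear because $B_X$ is convex. The Hahn-Banach-Kantorovich theorem provides a real-linear map dominated by $q$. Taking $\lambda=0$ shows that this map is $\re R$ for some $R\in L(X,C(U))$ with $\|R\|\leq\eps$. Taking $h=x_1-x$ and $\lambda=1$, we obtain on $U$
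$$
\re(Tx-Rx)\leq m:=p(x_1)-\re Rx_1\qquad(x\in B_X).
$$
Hence $|Tx-Rx|\leq m$ for $x\in B_X$. Equality holds for $x=x_1$ at any point of $U$ where $\re Tx_1=p(x_1)$. Also $|m-1|\leq2\eps$. Define $T'x=(Tx-Rx)/m$ on $U$ and $T'x=Tx$ on $K\setminus U$. Then $\|T'\|=\|T'x_1\|=1$ and $\|T'-T\|\leq3\eps$.
\end{proof}

In the non-commutative case we obtain the following, which shows that $L(\ell_2,\ell_2)$ and all infinite-dimensional simple $C^*$-algebras fail property B.

\begin{corollary}
The finite-dimensional representations of a $C^*$-algebra with property B separate its points.
\end{corollary}

\begin{proof}
Take $y$ and $S$ from Lemma~\ref{lem:key}. There are an irreducible representation $\pi$ on a Hilbert space $H$ and a unit vector $\xi$ with $\|\pi(y)\xi\|=1$. As the points $y$ are dense in the sphere, it suffices to show that $\dim H<\infty$. Put $Qz=\pi(z)\xi$. By \eqref{eq:key} and the strict convexity of $H$, we have $Q=QS$, so $Q^{**}$ factors through a $C(K)$ space. The bidual of the algebra has $L(H,H)$ as a direct summand, on which $Q^{**}$ is evaluation at $\xi$. So $Q^{**}$ is right invertible, and the identity of $H$ factors through a $C(K)$ space. By the Dunford-Pettis property, its square is compact.
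\end{proof}

The space $L_\infty[0,1]$ shows that some restriction on $Y$ is needed in Theorem~\ref{thm:main}. In fact, ours is the exact isomorphic one.

\begin{proposition}
Every real Banach space $Y$ containing $\ell_\infty$ has an equivalent norm with property B which is nowhere Fr\'echet differentiable.
\end{proposition}

\begin{proof}
By \cite{Par} we may assume that $Y$ has property $\beta$. That is, there are $y_\gamma\in S_Y$, $s_\gamma\in S_{Y^*}$ and $\rho<1$ such that $s_\gamma(y_\gamma)=1$, $|s_{\gamma'}(y_\gamma)|\leq\rho$ for $\gamma'\neq\gamma$, and $\|y\|=\sup_\gamma|s_\gamma(y)|$. The space $L_\infty=L_\infty[0,1]$ is injective and embeds in $\ell_\infty$. So there are $E\in L(L_\infty,Y)$ and $P\in L(Y,L_\infty)$ with $PE=I$ and, after scaling, $\theta:=\|P\|<(1-\rho)/2$. Changing signs, we may suppose that $s_\gamma(E\mathbf 1)\geq0$. Put
$$
Q_\gamma=P+s_\gamma\otimes\mathbf 1,\qquad\tn{y}=\sup\nolimits_\gamma\|Q_\gamma y\|_\infty.
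$$
This is an equivalent norm. Each $Q_\gamma E$ is invertible, so $Q_\gamma$ has a bounded right inverse $E_\gamma$.

Let $T\in L(X,Y)$ with $\tn{T}=1$ and let $\eps>0$. Choose $\gamma$ and a character $\varphi$ of $L_\infty$ such that $f=\varphi Q_\gamma T$ satisfies $\|f\|(1+\eps(1-\theta))>1+\eps(\rho+\theta)$. For $T'=T+\eps f\otimes y_\gamma$ we then have
$$
\|Q_\gamma T'\|>1+\eps(\rho+\theta)\geq\|Q_{\gamma'}T'\|\qquad(\gamma'\neq\gamma).
$$
By Theorem~\ref{thm:CK}, there are arbitrarily small $R$ for which $Q_\gamma T'+R$ attains its norm. For small $R$ this norm equals $\tn{T'+E_\gamma R}$, so $T'+E_\gamma R$ attains its norm. This proves property B.

Finally, fix $y\in Y$ and $\tau>0$. Replacing $y$ by $-y$ if needed, there are $\gamma$ and disjoint sets $A_1$, $A_2$ of positive measure on which $Q_\gamma y>\tn{y}-\tau/2$. Let $h=\tau E(\chi_{A_1}-\chi_{A_2})$. As $Q_\gamma h$ differs from $\tau(\chi_{A_1}-\chi_{A_2})$ by a constant, $\tn{y+h}+\tn{y-h}\geq2\tn{y}+\tau$, while $\|h\|\leq\tau\|E\|$. So the norm is not Fr\'echet differentiable at $y$.
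\end{proof}

We now turn to the codimension in Theorem~\ref{thm:main}. From here on, all spaces are real. A finite-dimensional space carries an auxiliary inner product, with norm $|\cdot|$, by which we identify it with its dual.

\begin{theorem}\label{thm:findim}
Let $Y$ be a finite-dimensional real space. Suppose that for almost every $y\in Y$ there are $p>2$, $C>0$ and $s\in Y^*$ such that
\begin{equation}\label{eq:order}
\|y+u\|\leq\|y\|+s(u)+C|u|^p\qquad(u\in Y).
\end{equation}
Then $Y$ has property B.
\end{theorem}

In \eqref{eq:order}, $s$ is necessarily the unique supporting functional at $y$. By Alexandrov's theorem on second order differentiability of convex functions, every norm satisfies \eqref{eq:order} almost everywhere with $p=2$. We make no claim about that limiting case.

The proof rests on a Bishop-Phelps theorem in which a functional and a finite-rank operator are perturbed together. Let $H$ be an $n$-dimensional Euclidean space, $f\in X^*$, $T\in L(X,H)$ and $x\in B_X$. We say that $(f,T,x)$ is \emph{$(R,\delta)$-stable} if
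$$
(f+T^*t)(z-x)\leq\delta\qquad(z\in B_X,\ t\in H,\ |t|\leq R).
$$

\begin{lemma}\label{lem:step}
Let $(f,T,x)$ be $(R,\delta)$-stable, where $R,\delta>0$, and let $0<\theta\leq1/(2n)$ and $\eta>0$. Then there are a $(\theta R,16n^2\theta^2\delta)$-stable triple $(f_1,T_1,x_1)$ and $t_1\in H$ with
$$
|t_1|\leq R/4,\quad\|x_1-x\|\leq\delta/\eta,\quad\|f_1-f-T^*t_1\|\leq\eta,\quad\|T_1-T\|\leq\eta/(\theta R).
$$
\end{lemma}

\begin{proof}
Put $\mu=16\delta/R^2$ and
$$
\Phi(z,t)=(f+T^*t)(z-x)-\mu|t|^2,\qquad\varphi(z)=\max_{|t|\leq R}\Phi(z,t).
$$
The function $\varphi$ is continuous, $\varphi\leq\delta$ on $B_X$, and $\varphi(x)=0$. Ekeland's principle gives $x_1\in B_X$ with $\eta\|x_1-x\|\leq\varphi(x_1)$ and $\varphi(z)\leq\varphi(x_1)+\eta\|z-x_1\|$ on $B_X$. Choose $t_1$ with $|t_1|\leq R$ and $\varphi(x_1)=\Phi(x_1,t_1)$. From $0\leq\Phi(x_1,t_1)\leq\delta-\mu|t_1|^2$ we get $|t_1|\leq R/4$. So the maximum is interior, and $T(x_1-x)=2\mu t_1$. It follows that, for $|t|\leq R/2$ and $z\in B_X$,
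$$
(f+T^*t_1+T^*t)(z-x_1)-\mu|t|^2=\Phi(z,t_1+t)-\Phi(x_1,t_1)\leq\eta\|z-x_1\|.
$$
For each such $t$, the Hahn-Banach sandwich theorem gives $h_t\in X^*$ with $\|h_t\|\leq\eta$ and
$$
(f+T^*t_1+T^*t+h_t)(z-x_1)\leq\mu|t|^2\qquad(z\in B_X).
$$
Let $\Delta$ be a regular simplex centered at zero whose vertices have norm $n\theta R$. It contains the ball of radius $\theta R$. Let $h:H\longrightarrow X^*$ be the affine map with $h(t)=h_t$ at the vertices. Taking convex combinations, for every $t\in\Delta$ we have $\|h(t)\|\leq\eta$ and
$$
(f+T^*t_1+T^*t+h(t))(z-x_1)\leq\mu(n\theta R)^2=16n^2\theta^2\delta\qquad(z\in B_X).
$$
Define $f_1=f+T^*t_1+h(0)$, and define $T_1$ by $T_1^*t=T^*t+h(t)-h(0)$. The bound for $T_1-T$ follows from $h(t)-h(0)=\frac12(h(t)-h(-t))$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $f\in S_{X^*}$, $T\in L(X,H)$, $y\in H$ and $M>0$ satisfy
\begin{equation}\label{eq:quad}
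|Tz-y|^2\leq M(1-f(z))\qquad(z\in B_X),
\end{equation}
and let $p>2$. Then there is $C>0$ with the following property. For every $\eps>0$ there are $f'\in X^*$, $T'\in L(X,H)$ and $x\in B_X$ such that $\|f'-f\|$, $\|T'-T\|$ and $|T'x-y|$ are less than $\eps$, and
$$
|T'(z-x)|^p\leq C\,f'(x-z)\qquad(z\in B_X).
$$
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and fix $a$ with $q<a<2$. Choose $0<\theta\leq1/(2n)$ with $16n^2\theta^2\leq\theta^a$, and $0<R_0\leq1$ with $MR_0^{2-a}\leq1$. Put $R_m=R_0\theta^m$. Let $N$ be a large integer. The constants $C_i$ below do not depend on $N$.

By \eqref{eq:quad}, $f(z)-1+\langle t,Tz-y\rangle\leq M|t|^2/4$ for all $z\in B_X$ and $t\in H$, and there is $x_0\in B_X$ with $1-f(x_0)+|Tx_0-y|\leq R_N^a/2$. Hence $(f,T,x_0)$ is $(R_m,R_m^a)$-stable for every $m\leq N$. Put $(f_m,T_m,x_m)=(f,T,x_0)$ for these $m$. For $m\geq N$, obtain the next triple from Lemma~\ref{lem:step} with $\eta=R_m^q$. Then, for all $m\geq0$, the triple $(f_m,T_m,x_m)$ is $(R_m,R_m^a)$-stable, and there is $t_m$ with $|t_m|\leq R_m/4$ and
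\begin{gather*}
\|x_{m+1}-x_m\|\leq R_m^{a-q},\qquad\|T_{m+1}-T_m\|\leq R_m^{q-1}/\theta,\\
\|f_{m+1}-f_m-T_m^*t_m\|\leq R_m^q.
\end{gather*}
So the triples converge to some $(f',T',x)$. They are constant up to the index $N$, so $f'$, $T'$ and $T'x$ are within $\eps$ of $f$, $T$ and $y$ when $N$ is large.

We have $\|T_k-T_m\|\leq C_1R_m^{q-1}$ for $k\geq m$. The vector $\tau_m=\sum_{k\geq m}t_k$ has norm at most $R_m/2$, and
$$
\|f'-f_m-T_m^*\tau_m\|\leq\sum_{k\geq m}\bigl(R_k^q+\|T_k-T_m\|\,|t_k|\bigr)\leq C_2R_m^q.
$$
For $|t|\leq R_m/2$, the functional $f'+T'^*t$ is therefore within $(C_1+C_2)R_m^q$ of $f_m+T_m^*(\tau_m+t)$. By stability,
\begin{equation}\label{eq:limit}
(f'+T'^*t)(z-x_m)\leq C_3R_m^q\qquad(z\in B_X,\ |t|\leq R_m/2).
\end{equation}
Taking $t=0$ and $m\to\infty$, we see that $f'$ attains its maximum over $B_X$ at $x$. In particular $f'(x_m-x)\leq0$. Then \eqref{eq:limit}, with $z=x$ and $-t$ in place of $t$, gives $\langle t,T'(x_m-x)\rangle\leq C_3R_m^q$. Adding these two inequalities to \eqref{eq:limit} yields $(f'+T'^*t)(z-x)\leq2C_3R_m^q$. Writing $d=f'(x-z)\geq0$ and maximizing in $t$, we get
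$$
|T'(z-x)|\leq2d/R_m+4C_3R_m^{q-1}\qquad(m\geq0).
$$
If $d=0$, let $m\to\infty$. Otherwise, as $d\leq2\|f'\|\leq C_4$, we may choose $m$ with $R_m$ comparable to $d^{1/q}$. In both cases $|T'(z-x)|\leq C_5d^{1/p}$.
\end{proof}

To use this lemma, we must make a given operator touch the sphere at a typical point. We do so by sliding one convex body inside another, as in the Alexandrov-Bakelman-Pucci estimate. For a convex body $K$ in $n$-dimensional space and a Borel set $A$ of unit vectors, let $S(K,A)$ be the $(n-1)$-dimensional measure of the set of boundary points of $K$ having an outer normal in $A$. Since mixed area measures are non-negative, every non-empty compact convex set $D$ satisfies
\begin{equation}\label{eq:area}
S(K+D,A)\geq S(K,A),
\end{equation}
see \cite[\S\S4.2 and 5.1]{Schn}. We write $\sigma_D$ for the support function of $D$.

\begin{lemma}\label{lem:contact}
Let $2\leq\dim Y<\infty$ and let $\Omega\subseteq S_Y$ have full surface measure. Then every norm-one operator from $X$ into $Y$ is a limit of norm-one operators $T$ with the following property: there are $y\in\Omega$ and a supporting functional $s$ at $y$ such that $f=sT$ has norm one and \eqref{eq:quad} holds for some $M$.
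\end{lemma}

\begin{proof}
We may assume that $\Omega$ is a Borel set of smooth points. Let $s_y$ be the supporting functional at $y\in\Omega$. Call $s\in Y^*$ \emph{good} for a compact convex set $D$ if there are $d\in D$ and $M>0$ with
\begin{equation}\label{eq:good}
|d'-d|^2\leq M\,s(d-d')\qquad(d'\in D).
\end{equation}
The good functionals form an $F_\sigma$ set of full measure. Indeed, $\sigma_D$ is convex and Lipschitz, so by Alexandrov's theorem almost every $s$ satisfies $\sigma_D(s+t)\leq(s+t)(d)+M|t|^2/4$ for some $M$ and all $t$, where $d=\nabla\sigma_D(s)\in D$. Taking $t=2(d'-d)/M$ gives \eqref{eq:good}.

Let $T_0$ have norm one and put $D=\overline{T_0(B_X)}$. For invertible $L\in L(Y,Y)$, a functional $s$ is good for $L(D)$ if and only if $L^*s$ is good for $D$. For each $y\in\Omega$ and $s=s_y$, this happens for almost every $L$. By Fubini's theorem, there are operators $L$ arbitrarily close to the identity for which it happens for almost every $y$. Replacing $T_0$ by $LT_0/\|LT_0\|$ and removing a null set from $\Omega$, we may thus assume that $s_y$ is good for $D$ for every $y\in\Omega$.

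Fix $0<\eps<1$ and put
\begin{gather*}
K=\{v\in Y:\|v\|\leq2\eps,\ D+v\subseteq(1+\eps)B_Y\},\\
A=\{s\in Y^*:|s|=1,\ \sigma_{K+D}(s)=(1+\eps)\|s\|\}.
\end{gather*}
The convex body $K$ contains $\eps B_Y$, and $\eps d_0\in\partial K$ whenever $d_0\in D$ has norm one. So $\Sigma=\{v\in\partial K:\|v\|<2\eps\}$ is a non-empty open part of $\partial K$. For $v\in\Sigma$ there is $d\in D$ with $\|d+v\|=1+\eps$. A supporting functional at $d+v$, suitably normalized, belongs to $A$ and is an outer normal of $K$ at $v$. Therefore $S(K,A)>0$, and so $S(K+D,A)>0$ by \eqref{eq:area}. The boundary points of $K+D$ with an outer normal in $A$ lie in $(1+\eps)S_Y$. Consequently, there are $y\in\Omega$, $d\in D$ and $v\in K$ with $d+v=(1+\eps)y$.

The functional $s=s_y$ attains its maximum over $D$ at $d$, so \eqref{eq:good} holds with this $d$. Also $s(d)\geq1-\eps$. Put
$$
f=sT_0/s(d),\qquad T=(T_0+f\otimes v)/(1+\eps).
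$$
Then $\|f\|=1$, $sT=f$ and $\|T-T_0\|\leq3\eps$. As $D$ is symmetric, $D\pm v\subseteq(1+\eps)B_Y$, so $\|T\|=1$. Finally, \eqref{eq:quad} follows from \eqref{eq:good} and the identity $(1+\eps)(Tz-y)=(T_0z-d)-(1-f(z))v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:findim}]
By the Bishop-Phelps theorem we may assume $\dim Y\geq2$. By homogeneity, the set $\Omega$ of points of $S_Y$ satisfying the hypothesis has full surface measure. So it is enough to approximate an operator $T$ with $y$, $s$ and $f$ as in Lemma~\ref{lem:contact}. Replace $T$ by $(1-\gamma)T+\gamma f\otimes y$, with $\gamma>0$ small. This preserves $sT=f$ and, with another $M$, also \eqref{eq:quad}. In addition we now have
\begin{equation}\label{eq:margin}
\|Tz\|\leq1-\gamma+\gamma|f(z)|\qquad(z\in B_X).
\end{equation}
Let $p$ be the exponent in \eqref{eq:order} at $y$, and fix $2<p_1<p$. Apply Lemma~\ref{lem:var} with exponent $p_1$ and a small $\eps$. Put $g=f'/\|f'\|$, so that $g(x)=1$. With $\Pi=I-s\otimes y$, define
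$$
Sz=g(z)y+\Pi T'\bigl(z-g(z)x\bigr)\qquad(z\in X).
$$
Then $Sx=y$. As $\eps\to0$, we have $g\to f$ and $S\to f\otimes y+\Pi T-f\otimes\Pi y=T$. It remains to check that $\|S\|\leq1$ for small $\eps$.

Let $z\in B_X$. By symmetry we may suppose $g(z)=1-\beta$ with $0\leq\beta\leq1$. Then $Sz=(1-\beta)y+u$, where $u=\Pi T'(z-x)+\beta\,\Pi T'x$. We have $s(u)=0$ and $|u|\leq C_1\beta^{1/p_1}$, with constants independent of $\eps$. For $\beta\leq1/2$, \eqref{eq:order} gives
$$
\|Sz\|\leq1-\beta+C_2\beta^{p/p_1}.
$$
This is at most one when $\beta\leq\beta_0$, where $\beta_0>0$ does not depend on $\eps$. If $\beta>\beta_0$, then \eqref{eq:margin} gives $\|Sz\|\leq1-\gamma\beta_0+\|f-g\|+\|S-T\|$, which is at most one for small $\eps$.
\end{proof}

The hypothesis of Theorem~\ref{thm:findim} is compatible with strict convexity. To see this we use norms of the kind introduced by C.~Read \cite{Rea} in his work on proximinal subspaces.

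\begin{theorem}\label{thm:renorm}
Every separable real Banach space $Y$ has equivalent strictly convex norms, arbitrarily close to the given one, for which $NA(X,Y)\cap F(X,Y)$ is dense in $F(X,Y)$ for every Banach space $X$.
\end{theorem}

\begin{proof}
Let $(E_k)$ be a non-decreasing sequence of finite-dimensional subspaces with dense union. Fix $\eps>0$, put $\eps_k=\eps/k$, and choose finite sets $F_k\subseteq B_{Y^*}$ such that
$$
\nu_k(y):=(1+\eps_k)\max_{g\in F_k}|g(y)|\geq(1+\eps_{k+1})\|y\|\qquad(y\in E_k).
$$
The norm $\nu=\sup_k\nu_k$ on $Y$ lies between $\|\cdot\|$ and $(1+\eps)\|\cdot\|$. On $E_k$ it equals $\max_{i\leq k}\nu_i$, so it is polyhedral there. Take a weak$^*$ dense sequence $(g_j)$ in $B_{Y^*}$ and put
$$
\tn{y}=\nu(y)+\eps\sum_{j\geq1}2^{-j}|g_j(y)|.
$$
If $y$ and $y'$ are linearly independent, then $g_j(y)>0>g_j(y')$ for some $j$, and so $\tn{y+y'}<\tn{y}+\tn{y'}$. Thus the new norm is strictly convex.

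Every finite-rank operator is a limit of operators with range in some $E_k$. So it suffices to check the hypothesis of Theorem~\ref{thm:findim} for $E=E_k$. Write $|g_j|$ for the Euclidean norm of $g_j|_E$. The set of those $y\in E$ with $|y|\leq1$ and $|g_j(y)|<j^{-2}|g_j|$ has measure $O(j^{-2})$. By the Borel-Cantelli lemma and homogeneity, for almost every $y\in E$ there is $c>0$ such that $|g_j(y)|\geq cj^{-2}|g_j|$ for all $j$. We may also suppose that $\nu|_E$ is linear near $y$. The function $u\mapsto|g_j(y+u)|$ is affine for $|u|\leq cj^{-2}$. Hence, if $s$ is the sum of the derivatives at $y$ of all the terms of the norm, for small $u\in E$ we have
$$
\tn{y+u}-\tn{y}-s(u)\leq2\eps\|u\|\sum_{j>\sqrt{c/|u|}}2^{-j}=O(|u|^3).
$$
For $u$ away from zero such a bound is trivial, so \eqref{eq:order} holds with $p=3$.
\end{proof}

Together with the failure of property B for infinite-dimensional strictly convex spaces, this gives the following.

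\begin{corollary}
A real Banach space has an equivalent strictly convex norm with property B if and only if it is finite-dimensional.
\end{corollary}

If $F$ is an $n$-dimensional strictly convex space with property B, then $F\oplus_\infty c_0$ also has property B \cite{AAP}. On the open part of its sphere where the second coordinate has norm less than one, every flat piece has codimension at least $n$. So the codimension in Theorem~\ref{thm:main} admits no bound, even among spaces isomorphic to $c_0$.

Our last application concerns compact operators. If $Y$ has the approximation property, they are limits of finite-rank operators, and Theorem~\ref{thm:renorm} applies. If $Y$ is strictly convex and fails it, some compact operator into $Y$ is not a limit of norm-attaining ones \cite[Proposition~6]{Mar}. We conclude the following.

\begin{corollary}
A separable real Banach space $Y$ has the approximation property if and only if it has an equivalent strictly convex norm for which every compact operator into $Y$ is a limit of norm-attaining operators.
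\end{corollary}

We end with a question. Theorem~\ref{thm:main} gives a dense set of flat points, but it does not say that the sphere is a cylinder around any of them.

\begin{question}
If $Y$ is separable and has property B, does its norm depend on finitely many functionals on some non-empty open set?
\end{question}

\end{document}
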